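\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{setup}[thm]{Setup}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}

\def\rf{\operatorname{Ref}}
\def\srf{\operatorname{\underline{Ref}}}
\def\sub{\operatorname{Sub}}
\def\ad{\operatorname{add}}
\def\Hom{\operatorname{Hom}}
\def\sHom{\mathcal{H}om}
\def\spec{\operatorname{Spec}}
\def\rad{\operatorname{rad}}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\fa{\mathfrak a}
\def\cond{\mathfrak c}
\def\cO{\mathcal O}
\def\PP{\mathbb P}

\begin{document}
\title{Reflexive modules, pencils and curve singularities of finite reflexive type}
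\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the one-dimensional Cohen--Macaulay local rings with perfect residue field that have finitely many indecomposable reflexive modules, and we describe and count those modules. This answers a question of Dao, Maitra and Sridhar for such rings. The criterion is a condition on a finite tree of blow-ups, to which projective lines are attached along the way. It is sufficient over every residue field. Arf rings are the case in which no line is ever attached. In contrast with Arf rings and with rings of finite Cohen--Macaulay type, the indecomposable modules can have arbitrarily large rank.
\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a Cohen--Macaulay local ring of dimension one, and write $\rf R$ for the category of its finitely generated reflexive modules. A category of modules has \emph{finite type} if it contains only finitely many indecomposables up to isomorphism. We study the following problem of Dao, Maitra and Sridhar.

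\begin{ques}[{\cite[Question 7.16]{DMS}}]\label{mainques}
For which $R$ does $\rf R$ have finite type, and what are its objects in that case?
\end{ques}

Answers are known for several classes of rings. Dao proved that the indecomposable reflexive modules over a complete reduced Arf ring are its infinitely near local rings \cite[Theorem A]{Dao}; see also \cite{IK,DL}. For Gorenstein rings the question is that of finite Cohen--Macaulay type, see \cite{DR,GK,LW}. Finite Cohen--Macaulay type of $\m:\m$ is sufficient in general \cite[Proposition 6.12]{DMS}, and Kobayashi showed that it is necessary for almost Gorenstein rings \cite{Kob}. Endo and Goto obtained a similar criterion for generalized Gorenstein rings of minimal multiplicity \cite{EG}. It is also known that finite type forces the completion $\widehat R$ to be reduced, and that it ascends to and descends from $\widehat R$ \cite{EG,DKLO}. To our knowledge no general criterion has been given.

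Our criterion is modelled on Lipman's description of Arf rings by successive blow-ups \cite{Lip}. By a \emph{curve singularity} we mean a complete reduced local ring of dimension one. Let $I$ be a fractional ideal of such a ring, and suppose that $B=I:I$ is local, with maximal ideal $\n$. We say that $I$ is \emph{stable} if $I\cong B$. We call $I$ a \emph{pencil} if it is minimally generated by two elements over $B$ and $I(\n:\n)$ is a principal $(\n:\n)$-module. For a pencil, the scheme
\[
Y(I)=(\operatorname{Proj}\operatorname{Sym}_B I)_{\mathrm{red}}
\]
is the union of the blow-up of $I$ and a projective line.

Now let $R$ be a curve singularity that is not regular. Write $\m:\m=B_1\times\dots\times B_s$ with each $B_i$ local, and put $\m_i=\m B_i$, so that $\m_i:\m_i=B_i$. We call $R$ \emph{admissible} if every $\m_i$ is stable or a pencil. The \emph{successors} of an admissible ring are:
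\begin{itemize}
\item the ring $B_i$, for each stable $\m_i$;
\item the completed local rings of $Y(\m_i)$ at the points where the line meets the blow-up, for each pencil $\m_i$.
\end{itemize}
A discrete valuation ring is declared admissible. It has no successors, and neither does a ring that is not admissible. Taking successors repeatedly produces a tree $\mathcal T(R)$ of curve singularities with root $R$, and this tree is always finite (Lemma \ref{tree}).

\begin{theoremx}\label{thA}
Let $R$ be a Cohen--Macaulay local ring of dimension one with perfect residue field. The following are equivalent:
\begin{enumerate}
\item $\rf R$ has finite type.
\item $\widehat R$ is reduced and every vertex of $\mathcal T(\widehat R)$ is admissible.
\end{enumerate}
The implication $(2)\Rightarrow(1)$ holds for every residue field $k$. The converse holds whenever the residue fields of the normalization of $R$ are separable over $k$.
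\end{theoremx}

Admissibility is easy to test. For instance, if $k$ is algebraically closed and $\m$ is indecomposable, it says that the multiplicity exceeds the Cohen--Macaulay type by at most two (Remark \ref{numerical}). The modules themselves are described by the next result, which needs no hypothesis on $k$. We write $\mathcal C/[X]$ for the quotient of a category $\mathcal C$ by the maps factoring through $\ad X$, and $\srf D$ for $\rf D/[D]$.

\begin{theoremx}\label{thB}
Let $R$ be a non-regular admissible curve singularity and $B=\m:\m$. There is an equivalence
\[
\rf R/[R\oplus B\oplus \m]\ \simeq\ \prod_{D\text{ a successor of }R}\srf D .
\]
If every vertex of $\mathcal T(R)$ is admissible, then $R$ has exactly $1+a+2b$ indecomposable reflexive modules. Here $a$ and $b$ are the total numbers of stable summands and of pencils in the maximal ideals of the non-regular vertices.
\end{theoremx}

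The case $b=0$ is Dao's theorem. Already for $b=1$ there are rings whose indecomposable reflexive modules have arbitrarily large rank (Example \ref{large}). Moreover, finite type is not detected by reflexive ideals (Example \ref{ideals}). The one case of Question \ref{mainques} that we leave open is $(1)\Rightarrow(2)$ in the presence of inseparable residue field extensions.

Several ideas are borrowed. The passage from $R$ to $\m:\m$ goes back to Bass \cite{Bass}, and simple plane curve singularities are characterized by reduced total transforms in \cite[II.8]{BPV}. The proof of Theorem \ref{thB} adapts to curves the full sheaves of Artin--Verdier and Esnault \cite{AV,Es}, together with Van den Bergh's bundle $\cO\oplus\cO(1)$ \cite{VdB}; compare \cite{IKWY} for surfaces. Counting parameters over Artinian quotients and splitting along \'etale extensions are standard tools for finite Cohen--Macaulay type \cite{DR,LW}.

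Section \ref{prelim} contains the notation and the technical lemmas. Section \ref{proofs} proves the two theorems, and Section \ref{apps} gives examples and questions.

\section{Notation and preliminary results}\label{prelim}

\begin{setup}\label{setup}
The ring $(R,\m,k)$ is reduced, henselian, local and of dimension one. Its total ring of fractions is $Q$, and its normalization $O$ is finite over $R$. We call $R$ \emph{split} if $k$ is infinite and every residue field of $O$ equals $k$.
\end{setup}

A \emph{lattice} is a finitely generated torsion-free module, and fractional ideals are assumed to contain a nonzerodivisor. The Krull--Schmidt theorem holds for lattices. Every ring between $R$ and $O$ is a product of local rings as in Setup \ref{setup}, and homomorphisms between lattices over it are the same as $R$-homomorphisms. Stable ideals and pencils are defined as in the introduction. We write $\ell$ for length.

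For a fractional ideal $I$, let $\sub I$ be the category of lattices isomorphic to the kernel of a map $I^a\to I^b$. Equivalently, these are the modules $I^a\cap V$ with $V$ a $Q$-submodule of $Q^a$, that is, the submodules of $I^a$ with torsion-free quotient.

\begin{lem}\label{sub}
Assume Setup \ref{setup}.
\begin{enumerate}
\item $\sub I$ is closed under finite direct sums, direct summands, kernels of maps to torsion-free modules, and finite intersections inside a $Q$-module. If a fractional ideal $I_0$ lies in $\sub I$, then $\sub I_0\subseteq\sub I$.
\item $\sub I$ contains $I:I$ and all $O$-lattices.
\item $\rf R=\sub R$. If $R$ is not regular, then $\sub\m$ consists of the reflexive modules without nonzero free summands.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the last description of $\sub I$, since $M\cap N$ is the kernel of the difference map on $M\oplus N$. For a fractional ideal $L$, a presentation of $L$ shows that $I:L\in\sub I$. Taking $L=I$ and $L=O$ gives (2), because $I:O\cong O$.

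Over a reduced ring the reflexive modules are the second syzygies, so $\rf R=\sub R$. If $M\subseteq R^a$ has no free summand, then $M\subseteq\m^a$. Conversely, $\m$ is reflexive, and the objects of $\sub\m$ are modules over $\m:\m\ne R$, so they have no free summand.
\end{proof}

If $u\in I$ and $uO=IO$, put $\delta(I)=\ell_B(I/uB)$, where $B=I:I$ is assumed local. Such a $u$ exists when $k$ is infinite. Since $\delta(I)=\ell_B(O/B)-\ell_B(IO/I)$, this number depends only on the isomorphism class of $I$.

\begin{lem}\label{delta}
In this situation, $I$ is stable if and only if $\delta(I)=0$, and $I$ is a pencil if and only if $\delta(I)=1$. In the second case $\n I=u\n$.
\end{lem}

\begin{proof}
The first claim is clear. Suppose $\delta(I)=1$, and rescale so that $u=1$. Then $B\ne O$ and $B\subset I\subseteq B:\n=\n:\n$. So $I$ is a pencil and $\n I=\n$. Conversely, a pencil can be rescaled so that $I(\n:\n)=\n:\n$. Then $u$ is a unit of $\n:\n$ and $\n I=\n\subset uB\subset I$, whence $\delta(I)=1$.
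\end{proof}

We next describe the scheme attached to a pencil. Let $(B,\n,k)$ be a curve singularity, and let $I$ be a pencil with $I:I=B$. Put $B'=\n:\n$ and rescale so that $IB'=B'$. Two generators of $I$ embed $Y=Y(I)$ in $\PP^1_B$. The closed fibre of $Y$ is $\PP^1_k$, and the complement of this fibre is $\spec Q$. The closure of $\spec Q$ is the blow-up of $I$. It equals $\spec C$, where $C$ is the smallest birational extension of $B$ over which $I$ becomes invertible \cite[Proposition 1.1]{Lip}. In particular $C\subseteq B'$, so $\n$ is an ideal of $C$.

\begin{lem}\label{geometry}
With this notation the following hold.
\begin{enumerate}
\item $H^1(\cO_Y(j))=0$ for $j\ge-1$.
\item Restriction to $\spec Q$ identifies $H^0(\cO_Y(-1))$, $H^0(\cO_Y)$ and $H^0(\cO_Y(1))$ with $B:I$, $B$ and $I$, respectively.
\item The singular points of $Y$ are the closed points $p$ of $\spec C$. The completed local ring at $p$ is the curve singularity
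\[
D_p=C_p\times_{C_p/\n C_p}\widehat{\cO}_{\PP^1_k,p}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The ideal of $\PP^1_k$ in $Y$ is $\n\cO_Y$. As $Y$ is reduced, $\n\cO_Y(j)$ maps isomorphically to its image in $\cO_{\spec C}(j)$. That image corresponds to the $C$-module $\n(IC)^j$, which equals $\n$ because $IB'=B'$. We obtain exact sequences
\[
0\to\widetilde\n\to\cO_Y(j)\to\cO_{\PP^1_k}(j)\to0,
\]
where $\widetilde\n$ is a sheaf on the affine scheme $\spec C$. This gives (1) and shows that $H^0(\cO_Y(-1))=\n$. It also shows that the natural maps $B\to H^0(\cO_Y)$ and $I\to H^0(\cO_Y(1))$ are bijective, since $\n I=\n$.

If $aI\subseteq B$, then $aI\subseteq\n$ because $I$ is not principal, and so $a\in aIB'\subseteq\n$. Hence $B:I=\n$, which completes (2). For (3), note that $Y$ is the reduced union of $\spec C$ and $\PP^1_k$, and that these meet in $\spec C/\n$.
\end{proof}

If $I=B+Bx$ with $x\in B'$, then $C=B[x]$, and the rings $D_p$ are completions of
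\begin{equation}\label{explicit}
\{(c,f)\in C\times k[X]\ :\ c\equiv f(x)\bmod\n\}.
\end{equation}

\begin{lem}\label{tree}
For every curve singularity $R$, the tree $\mathcal T(R)$ is finite. If the residue fields of the normalization of $R$ are separable over $k$, then every vertex has the corresponding property.
\end{lem}

\begin{proof}
Put $\varepsilon(R)=\ell_R(\rad O/\m)$ and $B=\m:\m$. Let $D$ be a successor arising from $\m_i$, and let $\n$ be the maximal ideal of $B_i$. Either $D=B_i$, or $D=D_p$ has normalization $\overline{C_p}\times\widehat\cO_{\PP^1,p}$. In the second case $\rad\overline D/\m_D\cong\rad\overline{C_p}/\n C_p$, and this is a direct summand of $\rad\overline{B_i}/\n$. In both cases
\[
\varepsilon(D)\le\varepsilon(B_i)\le\ell_R(\rad O/\rad B)\le\varepsilon(R).
\]
The last inequality is strict unless $\rad B=\m$. If $\rad B=\m$, then $B=\rad B:\rad B$, so $B=O$ and all successors are regular. Thus the tree is finite.

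The residue field of $D$ contains $k$. Each residue field of $\overline D$ is either that of $D$ or a residue field of $O$. This proves the second claim.
\end{proof}

The next two lemmas are used to prove necessity. The first allows induction on the colength of the conductor.

\begin{lem}\label{enlarge}
Assume Setup \ref{setup}. Let $I$ be a fractional ideal, $\cond=I:O$, and $\fa=\p^{-1}\cond$ for a maximal ideal $\p$ of $O$. If $\sub I$ has finite type, then so does $\sub(I+\fa)$.
\end{lem}

\begin{proof}
For a lattice $M$, let $M_O$ be the largest $O$-submodule of $QM$ contained in $M$, and put $\Psi(M)=M+\p^{-1}M_O$. This construction respects isomorphisms and direct sums.

Let $M'=(I+\fa)^j\cap V$ with $V\subseteq Q^j$ a $Q$-submodule, and set $M=I^j\cap(V+\fa^j)$. Here the exponent $j$ denotes a direct sum. Since $M$ is the intersection of $I^j$ with an $O$-lattice, it lies in $\sub I$. Also $M_O=\cond^j$, so the modular law gives
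\[
\Psi(M)=M+\fa^j=(I+\fa)^j\cap(V+\fa^j)=M'+\fa^j .
\]
Write $\fa^j=(\fa^j\cap V)\oplus W$ as $O$-modules. Then $\Psi(M)=M'\oplus W$. Therefore, if $\sub I=\ad X$, then $\sub(I+\fa)\subseteq\ad\Psi(X)$.
\end{proof}

The second lemma constructs the one infinite family that we need in rank greater than one. Angle brackets around a list denote the span over $k$.

\begin{lem}\label{twolines}
Let $(B,\n,k)$ be split as in Setup \ref{setup}, and let $C$ be a finite birational extension in which $\n$ is an ideal. Suppose that $A=C/\n=k[x,y]$, where $xy=0$ and $\dim_kk[x]=3$. Suppose also that $U=\langle1,x,y\rangle$ has dimension three and contains neither $x^2$ nor $y^2$. If $I\subseteq C$ is the preimage of $U$, then $\sub I$ does not have finite type.
\end{lem}

\begin{proof}
Put $X=xA$ and $W=yA$. Then $XW=0$, $k[x]=k\oplus X$ and $k[y]=k\oplus W$. We have $\dim X=2$, and $W$ has a basis $y,\dots,y^r$ with $r\ge2$. If $x\in k[y]$, then $x^2\in kx$, which is excluded. So $x\notin k[y]$, and likewise $y\notin k[x]$. It follows that $U\cap X=kx$ and $U\cap W=ky$.

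The free $A$-modules $\Hom_k(W,A)$ and $W\otimes_kA$ are dual under evaluation, which we write as $a\cdot v$. Let $\iota:W\to A$ be the inclusion and $W^*=\Hom_k(W,k)$. For a surjective linear map $g:W\to X$, define
\[
M_g=W^*+k\iota+kg\subseteq\Hom_k(W,A),\qquad N_g=\{v\in W\otimes A: M_g\cdot v\subseteq U\}.
\]
Thus $N_g$ consists of the elements $v=v_0\otimes1+v_1\otimes x+v_2\otimes y$, with $v_i\in W$, such that
\begin{equation}\label{Ng}
v_0+yv_2\in ky,\qquad g(v_0)+xg(v_1)\in kx.
\end{equation}
For any $v_0$, the first condition can be solved for $v_2$ and the second for $v_1$.

\emph{Step 1: $N_g$ generates $W\otimes A$.} By Nakayama's lemma it suffices to show, for each $k$-algebra map $\chi:A\to k$, that the elements $v_0+\chi(x)v_1+\chi(y)v_2$ fill $W$. If $\chi(x)=0$, they include $y$ and $(y-\chi(y))W$, which together span $W$. If $\chi(y)=0$, they include $\ker g$, and their images under $g$ include $kx+(x-\chi(x))X=X$.

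\emph{Step 2: if $a\cdot N_g\subseteq U$, then $a\in M_g$.} We have $a\cdot v=a(v_0)+xa(v_1)+ya(v_2)$. Taking $v_0=v_2=0$, we see that the map $W\to X/kx$ induced by $xa$ vanishes on the kernel of the nonzero map induced by $xg$. Since $\dim X/kx=1$, we may subtract a multiple of $g$ and assume $xa(W)\subseteq kx$. As $v_0$ is arbitrary, it follows that $a(W)\subseteq kx+k[y]$. Multiplying by $x$ and using $x^2\notin kx$, we get $a(W)\subseteq k[y]$.

After subtracting an element of $W^*$ we have $a(W)\subseteq W$. Now \eqref{Ng} gives $a(y)\in ky$, and $a(yw)-ya(w)\in ky$ for all $w\in W$. After subtracting a multiple of $\iota$ we have $a(y)=0$.

Suppose $a\neq0$, and let $i$ be minimal with $a(y^i)\ne0$, so that $2\le i\le r$. Then $a(y^i)=cy$ with $c\neq0$, and by induction $a(y^{i+j})\in cy^{j+1}+\langle y,\dots,y^j\rangle$. But $y^{r+1}$ is a combination of $y,\dots,y^r$, so $a(y^{r+1})\in\langle y,\dots,y^{r-i+1}\rangle$. Hence $y^{r-i+2}$ lies in this span, which is impossible because $r-i+2\le r$.

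\emph{Step 3: isomorphisms.} Identify $W\otimes A$ with $A^r$, and let $\widetilde N_g\subseteq I^r$ be the preimage of $N_g$. It is cut out of $I^r$ by requiring two linear forms to take values in $I$, so it lies in $\sub I$. By Step 1, $C\widetilde N_g=C^r$. Thus an isomorphism $\widetilde N_g\cong\widetilde N_{g'}$ extends to an automorphism of $C^r$. By Step 2, the transpose of its reduction is an $A$-automorphism $G$ of $\Hom_k(W,A)$ with $G(M_{g'})=M_g$.

Since $x\notin k[y]$ and $y\notin k[x]$, we have $M_g\cap\Hom_k(W,W)=k\iota$ and $M_g\cap\Hom_k(W,X)=kg$, and the sum defining $M_g$ is direct. The map $G$ preserves $\Hom_k(W,W)$ and $\Hom_k(W,X)$, because these are obtained by multiplying by $y$ and by $x$. So $G(\iota)=c\iota$ and $G(g')=c'g$ for some $c,c'\in k$, and $G$ induces an automorphism of $W^*$. Hence there are $h\in\operatorname{GL}(W)$ and $s,t\in W$ such that
\[
G(a)=a\circ h+a(s)\iota+a(t)g
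\]
for all $a\in W^*$, and then for all $a$ by $A$-linearity.

Take $a=\iota$ and use $XW=0$. We find that $h$ is multiplication by $c-s\in k[y]$. Taking $a=g'$ then gives $g'=(c'-g'(t))\,g\circ h^{-1}$. So $g'=\alpha\circ g\circ\beta$, where $\alpha$ lies in the $2$-dimensional image of $k[x]$ in $\operatorname{End}_k X$, and $\beta$ lies in the $r$-dimensional image of $k[y]$ in $\operatorname{End}_k W$.

For fixed $g$, such maps lie in a subvariety of $\Hom_k(W,X)$ of dimension at most $r+1<2r$. As $k$ is infinite, finitely many of these subvarieties cannot contain all surjections. So the lattices $\widetilde N_g$, which all have rank $r$, fall into infinitely many isomorphism classes.
\end{proof}

We finish with two changes of ring. The first is known \cite{EG,DKLO}, and we include a short proof.

\begin{lem}\label{complete}
Let $R$ be a Cohen--Macaulay local ring of dimension one. Then $\rf R$ has finite type if and only if $\widehat R$ is reduced and $\rf\widehat R$ has finite type.
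\end{lem}

\begin{proof}
Suppose $\rf R=\ad X$. If $S$ is a finite birational extension and $\cond=R:S$, then $R:\cond=\cond:\cond$ is a reflexive finite birational extension containing $S$. Distinct such extensions are non-isomorphic modules, and each has at most $e(R)$ generators. By Krull--Schmidt over $\widehat R$, the category $\ad X$ contains only finitely many such modules. So the normalization of $R$ is finite, and $\widehat R$ is reduced by Krull's theorem.

Now let $\widehat R$ be reduced and $N\in\rf\widehat R$. After adding normalizations of branches, which are reflexive, $N$ has constant rank. It then embeds in a free module with cokernel of finite length, so it is the completion of a reflexive $R$-module. The lemma follows from this and two standard facts: $\widehat M\in\ad\widehat X$ implies $M\in\ad X$, and $\ad X$ has finite type \cite[Corollary 1.15 and Theorem 2.2]{LW}.
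\end{proof}

\begin{lem}\label{etale}
Let $B$ be a curve singularity with strict henselization $B^{sh}$, and let $I$ be a fractional ideal with $I:I=B$. If $\sub I$ has finite type, then so does $\sub(I\otimes_BB^{sh})$. If $I\otimes_BB^{sh}$ is stable or a pencil, then so is $I$.
\end{lem}

\begin{proof}
An object $M$ of $\sub(I\otimes B^{sh})$ is the kernel of a matrix defined over a finite \'etale local extension $B_1$ of $B$. Thus $M=M_1\otimes_{B_1}B^{sh}$ with $M_1\in\sub(I\otimes B_1)$. As $B_1$ is free over $B$, the $B$-module $M_1$ lies in $\sub I$. The map $B_1\otimes_BB_1\to B_1$ splits, so $M$ is a summand of $M_1\otimes_BB^{sh}$. This proves the first claim.

For the second, the number of generators of $I$ and the formation of $\n:\n$ commute with this base change. Invertibility descends along faithfully flat maps, and invertible modules over semilocal rings are principal.
\end{proof}

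\section{Proofs of the main results}\label{proofs}

We first determine the category attached to a pencil.

\begin{thm}\label{pencil}
Let $B$ be a curve singularity and $I$ a pencil with $I:I=B$. In the notation of Lemma \ref{geometry}, there is an equivalence
\[
\sub I/[B\oplus I]\ \simeq\ \prod_p\srf D_p .
\]
\end{thm}

\begin{proof}
All sheaves are coherent sheaves on $Y$. A sheaf is called torsion-free if it has no nonzero subsheaf of finite length. Put $T=\cO\oplus\cO(1)$. Let $\mathcal G$ be the category of globally generated sheaves that embed in an object of $\ad T$ with torsion-free cokernel. Since $Y$ is reduced of dimension one, the sheaves in $\mathcal G$ are reflexive. We will show that $H^0$ identifies $\mathcal G$ with $\sub I$, and that completed stalks give the stated equivalence.

\emph{Step 1: vanishing.} Since $Y\subseteq\PP^1_B$, we have $H^2=0$. If $E$ is globally generated, Lemma \ref{geometry}(1) therefore gives $H^1(E(-1))=H^1(E)=0$. Conversely, $H^1(E(-1))=0$ implies that $E$ is globally generated, by Castelnuovo--Mumford regularity on $\PP^1_B$.

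For $E$ globally generated, choose $T_0\in\ad T$ and a map $T_0\to E$ through which every map $T\to E$ factors. This gives an exact sequence
\begin{equation}\label{approx}
0\to K\to T_0\to E\to0
\end{equation}
that stays exact under $H^0$ and under $H^0(-\otimes\cO(-1))$. It follows that $H^1(K(-1))=0$, so $K$ is globally generated. Repeating the construction gives a presentation $T_1\to T_0\to E\to0$ that stays exact under $H^0$.

Let $F\in\mathcal G$, with $F\subseteq T'\in\ad T$. The cokernel of $\sHom(T',E)\to\sHom(F,E)$ has finite length, because the inclusion splits at the generic points. Also $H^1(\sHom(T',E))=0$. Hence
\begin{equation}\label{vanish}
H^1(\sHom(F,E))=0\quad\text{for all $F\in\mathcal G$ and all globally generated $E$.}
\end{equation}
Taking $E=\cO$, we see that $\sHom(F,\cO(1))$ is globally generated. Present this sheaf by objects of $\ad T$ and apply $\sHom(-,\cO(1))$, which preserves $\ad T$. We conclude that $F$ is the kernel of a map between objects of $\ad T$.

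\emph{Step 2: $H^0:\mathcal G\to\sub I$ is an equivalence.} By Lemma \ref{geometry}(2), we have $H^0(T)=B\oplus I$, and $H^0$ is fully faithful on $\ad T$. Since each $F\in\mathcal G$ is a kernel as above, $H^0(F)\in\sub I$. To compare $\Hom(F,F')$ with $\Hom_B(H^0F,H^0F')$, use a presentation of $F$ from Step 1 and write $F'$ as a kernel. Left exactness reduces the comparison to $\ad T$. So $H^0$ is fully faithful.

Let $M$ be the kernel of a map $I^a\to I^b$. Let $G$ be the kernel of the corresponding map $\cO(1)^a\to\cO(1)^b$, and let $F\subseteq G$ be the subsheaf generated by global sections. Then $H^0(F)=H^0(G)=M$ and $H^1(F)=0$, so $H^0(G/F)=0$. Thus $G/F$ is torsion-free, and hence so is $\cO(1)^a/F$. Therefore $F\in\mathcal G$.

\emph{Step 3: the functor $\mathcal G/[T]\to\prod_p\srf D_p$, $F\mapsto(\widehat F_p)_p$, is fully faithful.} Let $F,E\in\mathcal G$. The sequence \eqref{approx} yields an exact sequence
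\[
0\to\sHom(F,K)\to\sHom(F,T_0)\to\sHom(F,E)\to\mathcal C\to0 .
\]
The stalks of $\mathcal C$ are the groups of local homomorphisms modulo those that factor through free modules. So $\mathcal C$ has finite length and is supported at the singular points, and $H^0(\mathcal C)=\prod_p\underline{\Hom}_{D_p}(\widehat F_p,\widehat E_p)$.

By \eqref{vanish}, the first two sheaves have no $H^1$, and neither does the image of the middle map. Thus $H^0(\mathcal C)$ is the cokernel of $\Hom(F,T_0)\to\Hom(F,E)$. By the choice of $T_0$, this cokernel is the group of morphisms in $\mathcal G/[T]$.

\emph{Step 4: density.} Let $N\in\rf D_p$, so that $N$ is a first syzygy of a $D_p$-lattice $H$. Choose a lattice $H'$ such that $H\oplus H'$ has constant rank $b$, and embed $H\oplus H'$ in $D_p^b$ with cokernel $W$ of finite length. View $W$ as a sheaf supported at $p$. Let $E$ be the kernel of the induced surjection $\cO^b\to W$, twisted so as to be globally generated. Then $E$ is torsion-free, it is locally free away from $p$, and $\widehat E_p\cong H\oplus H'$.

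The sheaf $K$ in \eqref{approx} now belongs to $\mathcal G$. It is locally free away from $p$, and $N$ is a summand of $\widehat K_p$ up to free modules. Since $\mathcal G\simeq\sub I$ is a Krull--Schmidt category, idempotents split in $\mathcal G/[T]$. By Step 3, $N$ lies in the essential image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
By Lemma \ref{sub}, every reflexive module is the sum of a free module and an object of $\sub\m=\prod_i\sub\m_i$. A map from a $B$-lattice to $R$ has image in $R:B=\m$. Therefore
\[
\rf R/[R\oplus B\oplus\m]\simeq\prod_i\sub\m_i/[B_i\oplus\m_i].
\]
The $i$-th factor is $\srf B_i$ if $\m_i$ is stable, and it is given by Theorem \ref{pencil} if $\m_i$ is a pencil. This proves the equivalence.

The non-free indecomposables killed in the quotient are the $B_i$, together with those $\m_i$ that are pencils. The remaining non-free indecomposables correspond bijectively to the non-free indecomposable reflexive modules over the successors. The count follows by induction on the finite tree $\mathcal T(R)$.
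\end{proof}

We turn to necessity.

\begin{prop}\label{necessary}
Assume Setup \ref{setup} with $R$ split. Let $I$ be a fractional ideal such that $B=I:I$ is local. If $\sub I$ has finite type, then $\delta(I)\le1$.
\end{prop}

\begin{proof}
Rescale so that $1\in I\subseteq O$, and put $\cond=I:O$. We use induction on $\ell(O/\cond)$, for all split rings at once. If $\cond=O$, then $I=B=O$.

Otherwise choose a maximal ideal $\p\supseteq\cond$ of $O$, and put
\[
\fa=\p^{-1}\cond\subseteq O,\qquad I'=I+\fa,\qquad S=I':I'.
\]
Then $\ell(I'/I)=1$ and $B+\fa\subseteq S\subseteq I'$. Write $S=\prod_qS_q$ and $I'=\bigoplus_qI'_q$, where $q$ runs over the maximal ideals of $S$. By Lemma \ref{enlarge} and induction,
\begin{equation}\label{ind}
\ell(I'_q/S_q)\le1\quad\text{for all }q.
\end{equation}

The module $I:I'$ is an ideal of $S$. It is contained in $B$, it contains the maximal ideal $\n$ of $B$, and it does not contain $1$. So $\n=I:I'$ is an ideal of $S$. Put $\Lambda=S/\n$, $e=\dim_k\Lambda$ and $J=I:S$. Note that $J$ is the largest $S$-submodule of $I$, and that $e\geq2$ because $\fa\not\subseteq B$.

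Let $\lambda:I'\to k$ be a surjection with kernel $I$. The rule $(s,v)\mapsto\lambda(sv)$ defines a perfect pairing $\Lambda\times I'/J\to k$. Thus $I'/J\cong\Hom_k(\Lambda,k)$ as $\Lambda$-modules, and $I/J$ is the orthogonal of $1$. Comparing lengths gives
\begin{equation}\label{length}
\delta(I)=\ell(I'/S)+e-2.
\end{equation}
For $b\in S\setminus B$, set $N_b=\{v\in I:bv\in I\}$. This is an object of $\sub I$ of rank one, and $N_b/J$ is the orthogonal of the plane $\langle1,b\rangle\subseteq\Lambda$. In particular, every submodule of colength one in $I$ that contains $J$ has the form $N_b$. We distinguish four cases.

\emph{Case 1: $e=2$.} If $S$ is local, then \eqref{ind} and \eqref{length} give $\delta(I)\le1$. Otherwise $S$ has two local factors and $\n=\rad S$. As $\fa\not\subseteq\n$, some $S_q$ equals the $q$-component of $\fa$. This factor is an $O$-module, so $I'_q=S_q$. Again $\delta(I)\le1$.

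\emph{Case 2: $e\geq3$, $\Lambda$ is local and $(\rad\Lambda)^2=0$.} We derive a contradiction. Here $S$ is local, with maximal ideal $q$, and $I'/J$ needs $e-1\ge2$ generators. By \eqref{ind} we get $\ell(I'/S)=1$, $e=3$ and $J\subseteq qI'$. By Lemma \ref{delta}, $qI'=uq$ for every $u\in I$ that is a unit of $O$. Since $q\ne\n$, we have $qI'\not\subseteq I$. Therefore $I/J\cong I'/qI'$, a vector space of dimension two.

As $J\subseteq\rad O$, all but finitely many lines of $I/J$ are spanned by units $u$ of $O$. The corresponding modules $N(u)=Bu+J$ lie in $\sub I$. The largest $S$-submodule of $N(u)$ is $J$, and $SN(u)=Su$.

Suppose that $wN(u)=N(u')$, where $w$ is a unit of $Q$ and $u,u'$ span different lines. Then $wJ=J$ and $wuS=u'S$, so $(u'/u)J=J$. Since $I'=Su+Su'$, we get $u^{-1}JI'=J\subseteq I$, that is, $J\subseteq u\n$. But $\ell(I'/J)=3$, whereas $\ell(I'/u\n)=4$. So the $N(u)$ give infinitely many isomorphism classes, a contradiction.

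\emph{Case 3: $e\ge4$ and we are not in Case 2.} We again derive a contradiction. If $\langle1,b\rangle$ contains a nonzero ideal of $\Lambda$, that ideal has dimension one. Then $b\in k+(0:_\Lambda q)$ for some $q$. These finitely many subspaces are proper, because $e\geq3$ and Case 2 is excluded. For $b$ outside them, the perfect pairing shows that $SN_b=I'$.

Let $b,b'$ be two such elements, and suppose $wN_b=N_{b'}$. Then $wI'=I'$, so $w$ is a unit of $S$ and $\langle1,b'\rangle=w^{-1}\langle1,b\rangle$. It follows that $b'\in\Lambda$ is a quotient of two elements of $\langle1,b\rangle$. For fixed $b$, these quotients lie in a subvariety of $\Lambda$ of dimension at most $3<e$. As $k$ is infinite, the $N_b$ give infinitely many isomorphism classes.

\emph{Case 4: $e=3$ and we are not in Case 2.} By \eqref{length}, it suffices to show that the set $\Sigma=\{q:I'_q\ne S_q\}$ is empty.

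The algebra $\Lambda$ is now Gorenstein, so $I'/J\cong\Lambda$. The hyperplane $I/J$ is not a submodule, so it lies in no maximal submodule. Hence some unit $u\in I$ of $O$ generates $I'/J$. Multiplying $I$, $I'$ and $J$ by $u^{-1}$, we may assume $u=1$. This does not affect $B$, $S$ or \eqref{ind}. Then
\[
I'=S+J,\qquad S\cap J=\n,\qquad I\cap S=B+Bx,\qquad I=B+Bx+J
\]
for some $x\in S$.

The plane $\langle1,x\rangle\subset\Lambda$ contains no nonzero ideal, because $S\cap J=\n$. It is not a subalgebra, since otherwise its conductor in $\Lambda$ would be such an ideal. So $\Lambda=k[x]$ and $x^2\notin I$.

By \eqref{ind}, the $S$-module $J/\n\cong I'/S$ is isomorphic to $\bigoplus_{q\in\Sigma}S/q$. Lift generators of the summands to elements $y_q\in J\cap I'_q$. Then
\[
\n J\subseteq\n,\qquad qy_q\subseteq\n,\qquad y_qy_{q'}=0\ \text{ for }q\ne q'.
\]
Moreover $y_q^2\notin I'$. Indeed, $I'_q=S_q+S_qy_q$ is not a ring, because its endomorphism ring is $S_q$.

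Suppose there is some $q\in\Sigma$, and put $y=y_q$. After subtracting an element of $B$ from $x$, we may assume $x\in q$, so that $xy\in\n$. The relations above show that
\[
I_0=\{v\in I: vy_{q'}\in I\text{ for all }q'\in\Sigma\setminus\{q\}\}=B+Bx+By .
\]
This module lies in $\sub I$, so $\sub I_0$ has finite type. But $I_0$ and $C=B[x,y]$ satisfy the hypotheses of Lemma \ref{twolines}. This contradiction shows that $\Sigma$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
By Lemma \ref{complete} we may assume that $R$ is a curve singularity. Completion does not change the residue fields of the normalization. The implication $(2)\Rightarrow(1)$ follows from Theorem \ref{thB}.

Assume (1), and assume that the residue fields of $O$ are separable over $k$. We may suppose that $R$ is not regular. Each $\sub\m_i$ is contained in $\rf R$, so it has finite type. The strict henselization of $B_i$ satisfies Setup \ref{setup}, and it is split by the separability hypothesis. Lemma \ref{etale}, Proposition \ref{necessary} and Lemma \ref{delta} now show that $\m_i$ is stable or a pencil. So $R$ is admissible.

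By Theorem \ref{thB}, $\rf D$ has finite type for every successor $D$. By Lemma \ref{tree}, $D$ inherits the separability hypothesis. Induction on the tree gives (2).
\end{proof}

\section{Consequences, examples and questions}\label{apps}

\begin{rem}\label{numerical}
Let $R$ be a non-regular curve singularity with infinite residue field, multiplicity $e(R)$ and type $r(R)$. Put $B=\m:\m$, and let $u$ be a reduction of $\m$. Since $\ell(R/uR)=e(R)$ and $\ell(B/R)=r(R)$, we have
\[
\ell_R(\m/uB)=e(R)-r(R)-1.
\]
By Lemma \ref{delta}, $R$ is admissible if $e(R)\le r(R)+2$. The converse holds if $B$ is local with residue field $k$. In particular, when $k$ is algebraically closed, a complete domain of finite reflexive type satisfies $e(R)\le r(R)+2$.
\end{rem}

\begin{ex}
A curve singularity is Arf exactly when all its infinitely near local rings have stable maximal ideal \cite[Theorem 2.2]{Lip}. This says that every vertex of $\mathcal T(R)$ is admissible and $b=0$. The vertices are then the infinitely near rings, and Theorem \ref{thB} recovers \cite[Theorem A]{Dao}.
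\end{ex}

\begin{ex}
For a triple point of a complex plane curve, $\m$ is a pencil and $Y(\m)$ is the reduced total transform. The tree of $\mathbb C[[t^3,t^5]]$ begins with $E_8\to E_7\to D_6$. The successors of $D_6$ are $D_4$ and a node, and those of $D_4$ are three nodes. Each node contributes two stable summands. So $a=8$ and $b=4$, and we recover the $17$ indecomposable maximal Cohen--Macaulay modules of the $E_8$ curve \cite{GK}.
\end{ex}

\begin{ex}\label{large}
Let $k$ be any field, $O=k[[t]]$ and $d\ge3$. Put
\[
I=k+kt+t^dO,\qquad R=k+t^dI.
\]
Then $\m\cong I$ is a pencil over $B=k+t^dO$. For $d\geq4$, the ring $R$ is neither Gorenstein nor Arf, and $B$ has infinite Cohen--Macaulay type.

By \eqref{explicit}, the only successor is the Arf ring $\{(c,f)\in O\times O:c\equiv f\bmod t^d\}$. So $a=d+1$ and $b=1$, and $R$ has exactly $d+4$ indecomposable reflexive modules.

One of them has rank $d-1$. Let $K$ be the kernel of the map $I^d\to O$ given by $(1,t,\dots,t^{d-1})$. In the basis $te_i-e_{i+1}$ of $QK$, we have
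\[
K=B^{d-1}+B\,(t^{d-1},\dots,t^2,t).
\]
This module has rank $d-1$ and $d$ generators over $B$. If it decomposed, it would therefore have a nonzero free summand. But if $b_1,\dots,b_{d-1}\in B$ satisfy $\sum t^{d-i}b_i\in B$, then every $b_i$ lies in $t^dO$. So no map $K\to B$ is onto, and $K$ is indecomposable.
\end{ex}

\begin{ex}\label{ideals}
Let $O=k[[t]]$, $I_0=k+kt+kt^3+t^7O$ and $R=k+t^7I_0$. Then $\m\cong I_0$ needs three generators over $I_0:I_0=k+t^7O$. By Theorem \ref{thA}, $\rf R$ does not have finite type. Nevertheless, $R$ has only finitely many reflexive ideals up to isomorphism, as we now show.

Put $I_1=k+kt^2+t^6O$, $I_2=k+t^4O$ and $I_3=O$. For $j\le2$ we have $I_j\cap tO\cong I_{j+1}$. Let $L\in\sub I_j$ have rank one, and put $L'=I_j:L$, so that $L=I_j:L'$. If $LL'\subseteq tO$, then $L\in\sub I_{j+1}$.

Otherwise we may rescale so that $LO=L'O=O$. Then $L$ and $L'$ contain $\cond=I_j:O$. Choose units $u\in L$ and $u'\in L'$ of $O$. For $v\in L$ and $v'\in L'$ we have $(uu')(vv')=(uv')(vu')$. The map $\operatorname{Sym}^2(I_j/\cond)\to O/\cond$ is injective, so unique factorization gives $v\in ku+\cond$ or $v'\in ku'+\cond$. Hence $L$ or $L'$ is isomorphic to $k+\cond=I_j:I_j$. It follows that $L\cong I_j:I_j$ or $L\cong I_j$, which leaves finitely many possibilities.
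\end{ex}

Separability enters our proof only through the reduction to split rings in Proposition \ref{necessary}. A positive answer to the following question would remove the last hypothesis from Theorem \ref{thA}.

\begin{ques}
Let $I$ be a fractional ideal of a curve singularity with imperfect residue field, and suppose that $I:I$ is local. If $\sub I$ has finite type, must $I$ be stable or a pencil?
\end{ques}

Theorem \ref{thB} also applies when $\rf R$ has infinite type, and it moves the classification problem to the vertices that are not admissible.

\begin{ques}
For which non-admissible curve singularities is $\rf R$ tame?
\end{ques}

\end{document}
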